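\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\theta_\star}
\newcommand{\bg}{\bar\gamma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Convergence of the Wang-Landau algorithm\\ for slowly mixing dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a Metropolis-Hastings chain must mix for the Wang-Landau algorithm built on it to converge. We prove almost-sure convergence, without truncation, minorization or spectral gap, under a condition relating the mixing rate to the step-sizes. For step-sizes $cn^{-\alpha}$ with $0<\alpha<1$, a mixing rate $\exp(-bn^\delta)$ guarantees convergence if and only if $\alpha+\delta>1$. For step-sizes $c/n$ and $d$ strata, a mixing rate $n^{-\beta}$ is sufficient, from almost every initial condition, when $\beta>c(1-1/d)$, and is not sufficient when $\beta<c(1-1/d)-1$. In particular, irreducibility and the Robbins-Monro conditions do not imply convergence.
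\end{abstract}

\section{Introduction}

The Wang-Landau algorithm~\cite{WL} estimates the probabilities $\ts(1),\dots,\ts(d)$ that a target measure $\pi$ gives to the cells, or strata, of a partition of the state space. It runs a Metropolis-Hastings chain and, at step $n$, penalizes the current stratum by an amount $\gamma_n$. The accumulated penalties define an estimate $\theta_n$ of $\ts$. A non-adaptive Metropolis-Hastings chain gives a consistent estimate of $\ts$ as soon as it is irreducible. We show that the adaptive algorithm needs more, and we quantify how much.

\subsection{Known convergence results}

For deterministic step-sizes, Liang, Liu and Carroll~\cite{LLC} proved convergence when the weights are forced to remain in a compact set. Fort, Jourdain, Kuhn, Leli\`evre and Stoltz~\cite[Theorem~3.3]{FJKLS} proved that $\theta_n\to\ts$ almost surely without such a device. They assume that the target density is bounded above and away from zero, that the proposal density is symmetric and bounded away from zero, and that $\gamma_n$ is non-increasing with $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$. The transition kernels are then uniformly ergodic, uniformly in the weights. This analysis was extended to the multiplicative update and to random step-sizes in~\cite{SHUS}, and to partial biasing in~\cite{partial}, again for proposal densities bounded away from zero. An interpretation as stochastic optimization is given in~\cite{DL}, and step-sizes driven by a flat histogram criterion are studied in~\cite{AL,JR}.

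The general theory of stochastic approximation with Markovian noise~\cite{AMP} uses geometric drift conditions and truncations. Subgeometric kernels are treated in~\cite{AF1,AF2,BR}, for adaptive samplers whose kernels share one invariant measure, which is not the case here. An adaptive Gibbs sampler made transient by a specially designed adaption rule is constructed in~\cite{LRR}.

\subsection{Objectives and main results}

We allow any target and any proposal kernel. Our only assumption on the dynamics concerns the mixing rate
\[
\rho(n)=\sup_{|\varphi|\le1}\Var_\pi(P^n\varphi)
\]
of the ordinary, unbiased Metropolis-Hastings kernel $P$. Theorem~\ref{theo:main} gives a condition on $\rho$ and $(\gamma_n)$ under which $\theta_n\to\ts$ almost surely. It contains~\cite[Theorem~3.3]{FJKLS}. Theorem~\ref{theo:counter} provides irreducible birth-and-death chains for which the algorithm diverges. For polynomial schedules, the two results compare as follows.
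\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
step-sizes & convergence for every kernel with & divergence for some kernel with\\ \hline
$cn^{-\alpha}$, $0<\alpha<1$ & $n^{\alpha-1}\log\rho(n)\to-\infty$ & $\limsup n^{\alpha-1}\log\rho(n)<0$\\
$c/n$ & $\rho(n)=O(n^{-\beta})$, $\beta>c\frac{d-1}d$ & $\rho(n)=O(n^{-\beta})$, $0<\beta<c\frac{d-1}d-1$
\end{tabular}
\end{center}
The convergence statement holds for every $\theta_0$ in the first line, and for almost every $\theta_0$ in the second. The first line gives the exact order of the threshold. The second line leaves an interval of exponents of length at most one, which we have not been able to close.

The proof does not use the Poisson equation. It follows the joint law of the sample and the weights by energy estimates. The Lyapunov function is that of~\cite{FJKLS}, and the averaging property that we establish is of Kushner-Clark type~\cite{KC}. Bounding exponential moments by norms of tilted reversible kernels is classical, see~\cite{Lezaud}. Our substitute for the spectral gap is a relative of the weak Poincar\'e inequalities of~\cite{RW,ALPW}, obtained by the Grothendieck-Pietsch factorization argument~\cite{DJT,Pisier}.

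Section~\ref{sec:algo} defines the algorithm, Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} contains the proofs.

\section{Description of the algorithm}\label{sec:algo}

\subsection{Notation and preliminaries}

Let $\pi$ be a probability measure on a Polish space $\X$, and let $\X_1,\dots,\X_d$ be a measurable partition of $\X$, with $d\ge2$. Write $I(x)=i$ for $x\in\X_i$, and $\ts(i)=\pi(\X_i)$. Let $\Theta$ be the set of probability vectors in $(0,1)^d$. For $\theta\in\Theta$, let $\pi_\theta$ be the probability measure proportional to $\pi(dx)/\theta(I(x))$.

Let $Q$ be any Markov kernel on $\X$, and let $r(x,y)$ be its Hastings ratio for the target $\pi$. This is $\pi(y)q(y,x)/(\pi(x)q(x,y))$ when there are densities; see~\cite{Tierney} for the general definition. The kernel $P_\theta$ proposes $y$ according to $Q(x,\cdot)$ and accepts it with probability
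\[
\alpha_\theta(x,y)=1\wedge\Big(r(x,y)\frac{\theta(I(x))}{\theta(I(y))}\Big).
\]
It is reversible with respect to $\pi_\theta$. We write $P$ for the kernel with equal weights, which is reversible with respect to $\pi$, and $\cE(\varphi)=\pi(\varphi(\varphi-P\varphi))$ for its Dirichlet form. Since the weights are at most one, $\alpha_\theta(x,y)/\theta(I(x))\ge1\wedge r(x,y)$. Therefore
\begin{equation}\label{eq:dirichlet}
\int\varphi\,(\varphi-P_\theta\varphi)\,\frac{d\pi}{\theta\circ I}\ge\cE(\varphi)
\qquad\text{for all }\theta\in\Theta,\ \varphi\in L^2(\pi).
\end{equation}

\subsection{The Wang-Landau algorithm with deterministic adaption}

Given $(X_{n-1},\theta_{n-1})$, draw $X_n$ from $P_{\theta_{n-1}}(X_{n-1},\cdot)$ and put $w_n=\theta_{n-1}(I(X_n))$. Then set
\[
\theta_n=(1-\eta_n)\theta_{n-1}+\eta_ne_{I(X_n)},
\qquad\text{with}\quad\eta_n=\gamma_nw_n\quad\text{or}\quad\eta_n=\frac{\gamma_nw_n}{1+\gamma_nw_n},
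\]
where $(e_i)$ is the canonical basis of $\mathbb R^d$. The first choice is the linearized update of~\cite{FJKLS}, and the second is the standard multiplicative update. All results below hold for both.

We write $\theta_n=\Phi_{n,I(X_n)}(\theta_{n-1})$. The maps $\Phi_{n,i}$ have the form
\begin{equation}\label{eq:Phi}
\Phi_{n,i}(v)(i)=(1-\eta)e^{\zeta}v(i),\qquad\Phi_{n,i}(v)(j)=(1-\eta)v(j)\quad(j\ne i),
\end{equation}
where $e^\zeta=1+\gamma_n/(1-\gamma_nv(i))$ for the linearized update and $e^\zeta=1+\gamma_n$ for the standard one. In both cases,
\begin{equation}\label{eq:zeta}
\gamma_nv(i)-\gamma_n^2\le\eta\le\gamma_nv(i),\qquad\log(1+\gamma_n)\le\zeta\le-\log(1-\gamma_n).
\end{equation}
The value of $\zeta$ at step $n$ of the algorithm is denoted by $\zeta_n$.

\section{Convergence and divergence of the algorithm}\label{sec:results}

\subsection{Assumptions on the mixing and adaption rates}

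For $s>0$, define
\[
t(s)=\inf\{n\ge0:\rho(n)\le e^{-s}\},\qquad T(s)=1+t(s)/s.
\]
The quantity $T(s)$ is a relaxation time at precision $e^{-s}$. It stays bounded as $s\to\infty$ exactly when $\rho$ decays geometrically. Since $\rho(n)\le2\int\|P^n(x,\cdot)-\pi\|_{\rm TV}\,\pi(dx)$, it can be estimated by subgeometric drift conditions~\cite{DFMS}. The proof only uses the spectrum of $P$ near $1$, so one may replace $P$ by $({\rm Id}+P)/2$ in the definition of $\rho$ in order to cover periodic kernels.

Put $\Gamma_n=\gamma_1+\dots+\gamma_n$. The third assumption below has a parameter $a\in\{0,d-1\}$.
\begin{description}
\item[A1] $\ts(i)>0$ for all $i$.
\item[A2] The sequence $(\gamma_n)$ is deterministic, non-increasing, with values in $[0,1)$, and $\Gamma_n\to\infty$.
\item[A3($a$)] For some $\eps_0>0$, the numbers $s_n=(1+\eps_0)\big[(1-\frac1d)\Gamma_n+a\log n\big]$ satisfy
\[
{\rm(i)}\quad\gamma_nT(s_n)\to0,\qquad\qquad
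{\rm(ii)}\quad\Big(\gamma_n+\frac1n\Big)\,T(s_n\wedge4d\log n)\,\log n\to0.
\]
\end{description}
Informally, by time $n$ the adaption may have pushed the sample into a region of probability $e^{-s_n}$. Condition (i) asks that the chain relax from there before the weights change appreciably. Condition (ii) controls the ordinary fluctuations.

\subsection{Convergence of the weights and law of large numbers}

\begin{theo}\label{theo:main}
Assume A1 and A2. Then $\theta_n\to\ts$ almost surely in each of the following cases.
\begin{enumerate}
\item[(a)] A3($0$) holds, and $(X_0,\theta_0)$ lies outside a set which is negligible for $\pi\otimes{\rm Lebesgue}$.
\item[(b)] A3($d-1$) holds, $\theta_0\in\Theta$ is arbitrary, and $X_0$ lies outside a $\pi$-negligible set.
\item[(c)] A3($d-1$) holds, $\theta_0\in\Theta$ is arbitrary, and the measure $\alpha_{\theta_0}(X_0,y)Q(X_0,dy)$ is non-zero and absolutely continuous with respect to $\pi$.
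\end{enumerate}
If moreover $\liminf s_n/\log n>0$, which is automatic in (b) and (c), then for each bounded measurable $\varphi$ the convergence $\frac1n\sum_{k=1}^n\varphi(X_k)\to\pi_{\ts}(\varphi)$ holds in the same sense.
\end{theo}

Under the assumptions of~\cite{FJKLS}, $\rho$ decays geometrically~\cite[Proposition~3.1]{FJKLS}, so A3 reduces to $\gamma_n\log n\to0$. This follows from monotonicity and $\sum\gamma_n^2<\infty$, and (c) applies to every initial condition.

At the other extreme, any kernel with $\rho(n)\to0$ satisfies A3($0$) for some schedule obeying A2. It suffices to take $\gamma_n=1/(2N_j)$ for $N_{j-1}<n\le N_j$, with $N_j$ growing fast enough. For polynomial schedules we obtain the following.

\begin{coro}\label{coro:poly}
Assume A1, A2 and $\gamma_n\sim cn^{-\alpha}$ with $c>0$.
\begin{enumerate}
\item[(a)] If $0<\alpha<1$ and $n^{\alpha-1}\log\rho(n)\to-\infty$, then A3($d-1$) holds.
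\item[(b)] If $\alpha=1$ and $\rho(n)=O(n^{-\beta})$ with $\beta>c(1-1/d)+a$, then A3($a$) holds.
\end{enumerate}
In both cases the conclusions of Theorem~\ref{theo:main} follow.
\end{coro}

\subsection{Sharpness of the assumptions}

\begin{theo}\label{theo:counter}
Let $d\ge2$. Assume A2 and $\gamma_n\sim cn^{-\alpha}$ with $c>0$. In each case below there exist a positive probability $\pi$ on $\X=\{1,2,\dots\}$, a partition satisfying A1, and a nearest-neighbor proposal $Q$ with $P$ irreducible and aperiodic, such that $\rho$ obeys the stated bound and, from every initial condition,
\[
\mathbb P\big(X_n\to\infty\text{ and }\theta_n\not\to\ts\big)>0.
\]
\begin{enumerate}
\item[(a)] $0<\alpha<1$, and $\rho(n)=O(\exp(-bn^{1-\alpha}))$ for some $b>0$.
\item[(b)] $\alpha=1$, and $\rho(n)=O(n^{-\beta})$, for any given $\beta$ with $0<\beta<c(1-1/d)-1$.
\end{enumerate}
In case (b) with $d\ge3$, one even has $\min_i\theta_n(i)\to0$ with positive probability.
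\end{theo}

By Corollary~\ref{coro:poly}(a) and Theorem~\ref{theo:counter}(a), for $0<\alpha<1$ the algorithm converges for all kernels having a rate of the form $O(\exp(-bn^\delta))$, $b>0$, if and only if $\alpha+\delta>1$. The schedule $\gamma_n\sim d/n$ minimizes the asymptotic variance in the central limit theorem of~\cite{FJKLS}. By Theorem~\ref{theo:counter}(b), for $d\ge3$ this schedule can diverge for a polynomially mixing kernel, and the recurrence property~\cite[Theorem~3.2]{FJKLS} then fails as well.

Three features of A3 cannot be improved. First, the limit in (i) cannot be replaced by a bound: in example (a), $\gamma_nT(s_n)$ is bounded and (ii) holds. Second, the constant $1-1/d$ in $s_n$ cannot be lowered: example (b), with $c$ large and $\beta$ close to $c(1-1/d)-1$, would then satisfy A3. Third, the factor $\log n$ in (ii) is needed, by the next result.

\begin{prop}\label{prop:log}
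Assume A1, A2 and $\inf_{\theta,x}P_\theta(x,\X_{I(x)})>0$. If $\gamma_n\log n\not\to0$, then almost surely $\theta_n\not\to\ts$.
\end{prop}

The kernels of~\cite{FJKLS} satisfy this lower bound. For them, under A2, the condition $\gamma_n\log n\to0$ is thus necessary and sufficient.

For $\gamma_n\sim c/n$, we do not settle the range $c(1-1/d)-1\le\beta\le c(1-1/d)+a$. In particular, we do not know whether irreducibility is sufficient when $c\le d/(d-1)$.

\section{Proofs}\label{sec:proofs}

In Sections~\ref{sec:main}--\ref{sec:avg} we assume A1, A2 and A3($a$), so that $\gamma_n\to0$. Unless stated otherwise, $X_0$ has law $\pi$. If $a=d-1$, $\theta_0$ is deterministic. If $a=0$, $\theta_0$ is independent of $X_0$ and uniformly distributed on a compact subset of $\Theta$ with positive Lebesgue measure. Constants $C$ may change from line to line and never depend on time indices.

\subsection{Proof of Theorem~\ref{theo:main}}\label{sec:main}

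The probabilistic content of the theorem is the following averaging property, proved in Section~\ref{sec:avg}.

\begin{prop}\label{prop:avg}
Let $\bg_k=\gamma_k$. If $\liminf s_n/\log n>0$, one may also take $\bg_k=\gamma_k+1/k$. For every bounded measurable $g$ with $\pi(g)=0$, almost surely,
\begin{equation}\label{eq:avg}
\lim_{n\to\infty}\ \sup\bigg\{\Big|\sum_{k=n+1}^{n'}\bg_kw_kg(X_k)\Big|\ :\ n'\ge n,\ \sum_{k=n+1}^{n'}\bg_k\le1\bigg\}=0.
\end{equation}
\end{prop}

Stability and convergence both follow from it by a pathwise argument.

\begin{lemma}\label{lem:det}
On any trajectory which satisfies~\eqref{eq:avg} for $\bg=\gamma$ and $g=\un_{\X_i}-\ts(i)$, $1\le i\le d$, one has $\theta_n\to\ts$.
\end{lemma}

\begin{proof}
For $\theta,p$ in the closed simplex, put $z=\sum_i\theta(i)p(i)$ and
\[
F(\theta,p)=z-\sum_ip(i)\ts(i),\qquad G(\theta,p)=\max_i|\theta(i)p(i)-z\ts(i)|.
\]
Suppose that $G=0$ and $\theta\ne\ts$. If $z=0$, then $F<0$ by A1. If $z>0$, then $p(i)=z\ts(i)/\theta(i)$, and $F=z(1-\sum_i\ts(i)^2/\theta(i))<0$. By compactness, for each $\eps>0$ there is $\delta>0$ such that $F\le-\delta$ whenever $|\theta-\ts|\ge\eps$ and $G\le\delta$.

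Let $V(\theta)=\sum_i\ts(i)\log(\ts(i)/\theta(i))\ge0$. By~\eqref{eq:Phi} and~\eqref{eq:zeta}, uniformly on $\Theta$,
\[
V(\theta_k)-V(\theta_{k-1})=-\log(1-\eta_k)-\zeta_k\ts(I(X_k))=\gamma_k\big(w_k-\ts(I(X_k))\big)+O(\gamma_k^2).
\]
Fix a small $\tau>0$. Cut the large integers into consecutive intervals $(n_j,n_{j+1}]$ with $\tau_j=\Gamma_{n_{j+1}}-\Gamma_{n_j}\in[\tau/2,\tau]$, and put $p_j=\tau_j^{-1}\sum_{n_j<k\le n_{j+1}}\gamma_ke_{I(X_k)}$. On each interval, $\theta_k$ and $V(\theta_k)$ vary by $O(\tau)$. Hence, as $j\to\infty$,
\[
G(\theta_{n_j},p_j)\le C\tau+o(1),\qquad V(\theta_{n_{j+1}})-V(\theta_{n_j})\le\tau_j\big(F(\theta_{n_j},p_j)+C\tau\big),
\]
where the first bound uses~\eqref{eq:avg}. For $\tau$ small and $j$ large, $V$ therefore decreases by at least $\delta\tau/4$ over each interval with $|\theta_{n_j}-\ts|\ge\eps$. As $V\ge0$, this gives $\limsup V(\theta_n)\le\sup_{|\theta-\ts|\le\eps}V(\theta)+C\tau$. Let $\tau\to0$ and then $\eps\to0$.
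\end{proof}

Cases (a) and (b) of Theorem~\ref{theo:main} follow by Fubini's theorem.

For the law of large numbers, take $\bg_k=\gamma_k+1/k$ and $g=(\varphi-\pi_{\ts}(\varphi))/(\ts\circ I)$, so that $\pi(g)=0$. Put $z_k=w_kg(X_k)$. By~\eqref{eq:avg}, for each $\eps>0$ there is $n_1$ such that $|\sum_{k=j}^n\bg_kz_k|\le\eps(1+\sum_{k=j}^n\bg_k)$ whenever $n_1\le j\le n$. Write $1/\bg_k=\sum_{j=n_1}^k\delta_j$ with $\delta_j\ge0$. Then
\[
\Big|\sum_{k=n_1}^nz_k\Big|=\Big|\sum_{j=n_1}^n\delta_j\sum_{k=j}^n\bg_kz_k\Big|\le\eps(1/\bg_n+n)\le2\eps n.
\]
Since $w_k/\ts(I(X_k))\to1$, the claim follows.

In case (c), the acceptance probabilities from $X_0$ do not decrease as long as proposals are rejected. So a first proposal is accepted at an almost surely finite time. At that time the law of the sample is absolutely continuous with respect to $\pi$, and the weight vector takes countably many values. Every shifted sequence $(\gamma_{n+n_1})_{n\ge1}$ satisfies A2 and A3($d-1$), because $t$ is non-decreasing and the shift lowers $s_n$ by a bounded amount. We conclude by (b) and the Markov property.\qed

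\subsection{Two functional inequalities}

The first lemma is a Poincar\'e inequality with an error term carried by a fixed function of small mass.

\begin{lemma}\label{lem:poincare}
Let $\eps_1\in(0,1)$ and $s>0$, with $T(s)<\infty$. There is a measurable $b:\X\to[0,1]$ such that $\pi(b)\le e^{-(1-\eps_1)s}$ and, with $T'=4T(s)/\eps_1$,
\begin{equation}\label{eq:poincare}
\Var_\pi(\varphi)\le T'\cE(\varphi)+6\pi(b\varphi^2)\qquad\text{for all }\varphi\in L^2(\pi).
\end{equation}
Consequently, if $|g|\le1$, $\pi(g)=0$ and $\eps>0$, then
\begin{equation}\label{eq:centered}
\pi\big((g-\eps-6b/\eps)\varphi^2\big)\le\frac{T'}\eps\cE(\varphi).
\end{equation}
\end{lemma}

\begin{proof}
We use two classical facts. The little Grothendieck inequality~\cite[Section~5]{Pisier} states that a bounded operator $\Pi$ from $L^\infty(\pi)$ to a real Hilbert space satisfies $\sum_j\|\Pi\varphi_j\|^2\le2\|\Pi\|^2\|\sum_j\varphi_j^2\|_\infty$ for all finite families $(\varphi_j)$. Ky Fan's lemma~\cite[Chapter~9]{DJT} states that if each member of a convex family of continuous affine functions on a compact convex set is non-positive somewhere, then all members are non-positive at a common point.

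Let $\Pi\varphi$ be the spectral projection of $\varphi-\pi(\varphi)$, for the self-adjoint operator $P$ on $L^2(\pi)$, onto the interval $(1-1/T',1]$. The spectral theorem gives $\Var_\pi(\varphi)\le T'\cE(\varphi)+\|\Pi\varphi\|_2^2$ and, for $|\varphi|\le1$,
\[
\|\Pi\varphi\|_2^2\le(1-1/T')^{-2t(s)}\rho(t(s))\le e^{4t(s)/T'-s}\le u,\qquad u:=e^{-(1-\eps_1)s}.
\]
The set $\mathcal B=\{b\in L^\infty(\pi):0\le b\le1,\ \pi(b)\le u\}$ is convex and weak$^*$ compact. Given finitely many $\varphi_j\in L^2(\pi)$, let $F=\sum_j\varphi_j^2$. Choose $y\ge0$ and $b\in\mathcal B$ with $\un_{F>y}\le b\le\un_{F\ge y}$ and $\pi(b)=u$. Splitting each $\varphi_j$ according to whether $F>y$, we get
\[
\sum_j\|\Pi\varphi_j\|_2^2\le2\pi(F\un_{F>y})+4uy\le6\pi(bF).
\]
Ky Fan's lemma yields one $b\in\mathcal B$ with $\|\Pi\varphi\|_2^2\le6\pi(b\varphi^2)$ for all $\varphi$. This proves~\eqref{eq:poincare}. Finally,
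\[
\pi(g\varphi^2)=\pi\big(g(\varphi^2-\pi(\varphi)^2)\big)\le2\Var_\pi(\varphi)^{1/2}\|\varphi\|_2\le\eps\pi(\varphi^2)+\Var_\pi(\varphi)/\eps,
\]
which gives~\eqref{eq:centered}.
\end{proof}

\begin{lemma}\label{lem:onestep}
Let $v\in\Theta$ and $w=v\circ I$. Denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and norm of $L^2(\pi/w)$. Let $R$ be a Markov kernel, reversible with respect to $\pi/w$, with $\langle\varphi,\varphi-R\varphi\rangle\ge\cE(\varphi)/2$. Suppose that $|U|\le1$, $\kappa\ge0$ and
\begin{equation}\label{eq:form}
\pi(U\varphi^2)\le\cE(\varphi)/4+\kappa\,\pi(\varphi)^2\qquad\text{for all }\varphi\in L^2(\pi).
\end{equation}
Then the operator $Sf=e^{wU}R(e^{wU}f)$ satisfies, for $f\ge0$ and an absolute constant $C$,
\[
\|Sf\|^2\le\|f\|^2+C\kappa\,\langle f,1\rangle^2.
\]
\end{lemma}

\begin{proof}
For every $\varphi$,
\[
|\langle\varphi,R\varphi\rangle|\le\langle|\varphi|,R|\varphi|\rangle\le\langle\varphi,(1-2wU)\varphi\rangle+2\kappa\pi(|\varphi|)^2.
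\]
Since $1-2wU\le e^{-2wU}$, it follows that $|\langle\varphi,S\varphi\rangle|\le\|\varphi\|^2+2e^2\kappa\pi(|\varphi|)^2$. Apply this to $f+Sf$ and $f-Sf$. As $S$ is self-adjoint, polarization gives
\[
4\|Sf\|^2\le2\|f\|^2+2\|Sf\|^2+4e^2\kappa\,\pi(f+Sf)^2.
\]
It remains to note that $\pi(f+Sf)\le\langle f+Sf,1\rangle\le(1+e^2)\langle f,1\rangle$.
\end{proof}

\subsection{Evolution of the joint law of the sample and the weights}

\subsubsection{Geometry of the update}

Equip $\Theta$ with Hilbert's projective distance and with the measure $\sigma$ given by
\[
\dist(\theta,v)=\max_i\log\frac{\theta(i)}{v(i)}-\min_i\log\frac{\theta(i)}{v(i)},
\qquad\sigma(dv)=\frac{dv}{\prod_jv(j)},
\]
where $dv$ is the Lebesgue measure on the simplex. In the coordinates $\log v$, taken modulo constants, $\dist$ comes from a norm and $\sigma$ is a Lebesgue measure. Thus every ball of radius $h$ has $\sigma$-measure $\omega h^{d-1}$, with $\omega$ depending only on $d$.

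In these coordinates, $\Phi_{n,i}$ adds $\zeta$ to the $i$-th component, and $\zeta$ is a bounded non-decreasing function of $v(i)$. Hence $\Phi_{n,i}$ is a diffeomorphism of $\Theta$, whose Jacobian with respect to $\sigma$ is
\begin{equation}\label{eq:jacobian}
J=1+v(i)(1-v(i))\frac{d\zeta}{dv(i)}\le1+\frac{\gamma_n^2v(i)}{1-\gamma_n}.
\end{equation}
It also satisfies
\begin{equation}\label{eq:noncontract}
\dist(\Phi_{n,i}(\theta),\Phi_{n,i}(v))\ge\dist(\theta,v).
\end{equation}
Indeed, only the $i$-th component of $\log(\theta/v)$ is modified. If this component is maximal, then $\theta(i)\ge v(i)$ and it does not decrease. If it is minimal, then $\theta(i)\le v(i)$ and it does not increase. Otherwise both extreme values are attained at unmodified components.

\subsubsection{One step of the algorithm}

For a function $U$ on $\X$, put
\[
Z_k(U)=\theta_{k-1}(I(X_{k-1}))\,U(X_{k-1})+\theta_{k-1}(I(X_k))\,U(X_k).
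\]
Given deterministic functions $U_k$ with $|U_k|\le1$, let $W_n=\exp\sum_{k=1}^nZ_k(U_k)$. Fix a time horizon $N$ and set $h=1/N$. For $v\in\Theta$ and $n\le N$, define measures on $\X$ by
\begin{align*}
\nu_n^v(dx)&=\PE\big[W_n;\ X_n\in dx,\ \dist(\theta_n,v)\le h\big],\\
\tilde\nu_n^v(dx)&=\PE\big[W_n;\ X_n\in dx,\ \dist(\theta_{n-1},v)\le h\big].
\end{align*}
We write $w=v\circ I$ as before. If $\dist(\theta,v)\le h$, then $\alpha_\theta\le e^h\alpha_v$, $|\alpha_\theta-\alpha_v|\le h$ and $|\theta(i)-v(i)|\le h$ for all $i$. Hence $P_\theta\le e^hP_v+h\,{\rm Id}\le e^{2h}R_v$ as kernels, where
\[
R_v=\frac{e^hP_v+h\,{\rm Id}}{e^h+h}.
\]
By~\eqref{eq:dirichlet}, $R_v$ satisfies the assumption of Lemma~\ref{lem:onestep}. This comparison and~\eqref{eq:noncontract} give, respectively,
\begin{align}
\tilde\nu_n^v(dy)&\le e^{4h}\int\nu_{n-1}^v(dx)\,e^{w(x)U_n(x)}R_v(x,dy)\,e^{w(y)U_n(y)},\label{eq:move}\\
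\nu_n^{\Phi_{n,i}(v)}&\le\tilde\nu_n^v\quad\text{on }\X_i.\label{eq:update}
\end{align}

\subsubsection{A pointwise bound}

\begin{lemma}\label{lem:sup}
For all measurable $b\ge0$, $\ \PE[Z_N(b)]\le CN^a\exp\big((1-\frac1d+o(1))\Gamma_N\big)\pi(b)$, where $C$ and $o(1)$ do not depend on $b$.
\end{lemma}

\begin{proof}
Take $U_k=0$, and let $\mu^v=\prod_jv(j)^{1/d}\,\pi/w$. This measure is invariant under $R_v$. By~\eqref{eq:Phi}, $\mu^v=e^{(1-1/d)\zeta}\mu^{\Phi_{n,i}(v)}$ on $\X_i$. Our choice of initial law gives $\nu_0^v\le Ch^{d-1-a}\mu^v$ for all $v$. By induction, \eqref{eq:move} and~\eqref{eq:update} yield, for $n\le N$,
\begin{equation}\label{eq:sup}
\nu_n^v,\ \tilde\nu_n^v\ \le\ Ce^{4hn}h^{d-1-a}\prod_{k=1}^n(1-\gamma_k)^{-(1-1/d)}\ \mu^v.
\end{equation}
On the other hand,
\[
\PE[Z_N(b)]\le\frac{e^h}{\omega h^{d-1}}\int\big(\nu_{N-1}^v+\tilde\nu_N^v\big)(wb)\,\sigma(dv).
\]
The result follows, since $\mu^v(wb)=\pi(b)\prod_jv(j)^{1/d}$ and $\int\prod_jv(j)^{1/d}\,\sigma(dv)<\infty$.
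\end{proof}

Fix $\eps_1\in(0,1/4]$ with $(1-2\eps_1)(1+\eps_0)>1$. Let $b_n$ be the function given by Lemma~\ref{lem:poincare} for $s=s_n$. By Lemma~\ref{lem:sup}, $\PE[Z_n(b_n)]\le Ce^{-\eps_1s_n}$. Now $\sum\gamma_ne^{-\eps_1s_n}<\infty$ because $s_n\ge\Gamma_n/2$, and $\sum n^{-1}e^{-\eps_1s_n}<\infty$ if $\liminf s_n/\log n>0$. For the sequences $\bg$ of Proposition~\ref{prop:avg} we thus have
\begin{equation}\label{eq:bad}
\sum_n\bg_nZ_n(b_n)<\infty\qquad\text{almost surely.}
\end{equation}

\subsubsection{An energy bound}

The factor $e^{(1-1/d)\Gamma_N}$ in Lemma~\ref{lem:sup} is in general superpolynomial. We now show that, after a mild penalization of the trajectories, the joint law has a polynomially bounded $L^2$ norm. This is where A3(i) is used.

Let $A(v)=\prod_jv(j)^2$ and $m^v=A(v)\pi/w$. The measure $m(dx,dv)=m^v(dx)\sigma(dv)$ is finite, and its marginal on $\X$ is a multiple of $\pi$. Let $f_n(\cdot,v)$ and $\tilde f_n(\cdot,v)$ be the densities of $\nu_n^v$ and $\tilde\nu_n^v$ with respect to $m^v$, chosen jointly measurable. They are bounded and vanish for $v$ outside a compact set. Integrating over $v$ and using the Cauchy-Schwarz inequality, we get for $0\le b\le1$
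\begin{equation}\label{eq:CS}
\PE[W_nb(X_n)]=\frac1{\omega h^{d-1}}\int bf_n\,dm\le CN^{d-1}\pi(b)^{1/2}\Big(\int f_n^2\,dm\Big)^{1/2}.
\end{equation}
By reversibility, \eqref{eq:move} reads
\begin{equation}\label{eq:move2}
\tilde f_n(\cdot,v)\le e^{4h}e^{wU_n}R_v\big(e^{wU_n}f_{n-1}(\cdot,v)\big).
\end{equation}
On $\X_i$, the ratio $m^v/m^{\Phi_{n,i}(v)}$ equals $e^{-\zeta}(1-\eta)^{-(2d-1)}$. By~\eqref{eq:zeta} and~\eqref{eq:jacobian}, its product with $J$ is at most $\exp(\gamma_n(2dw-1/2))$ once $\gamma_n\le1/(2d+1)$. For such $n$, the bound~\eqref{eq:update} and a change of variables give, for any $H\ge0$,
\begin{equation}\label{eq:update2}
\int H(w)f_n^2\,dm\le\int H(w')\,e^{\gamma_n(2dw-1/2)}\tilde f_n^2\,dm.
\end{equation}
Here $w'=\Phi_{n,i}(v)(i)$ on $\X_i$, so that $w\le w'\le(1+\gamma_n)w$.

\begin{lemma}\label{lem:energy}
There exist $K$, $n_0$ and $C$ with the following property. If $U_k=0$ for $k\le n_0$ and $U_k=-K\gamma_kb_k$ for $k>n_0$, then $\int f_n^2\,dm\le CN$ whenever $n_0\le n\le N$.
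\end{lemma}

\begin{proof}
Put $L=4d/\min_i\ts(i)$, $K=6L^2$ and $\chi(u)=3du-\min(Lu,1/2)$ for $u\in[0,1]$. For fixed $v$, consider
\[
\widehat U=\gamma_n\Big(\frac{\chi(w)}{4w}-Kb_n\Big).
\]
We claim that, for $n$ large independently of $v$, $|\widehat U|\le1$ and $\widehat U$ satisfies~\eqref{eq:form} with
\[
\kappa=d\gamma_n\un_{v\in\mathcal K},\qquad\mathcal K=\{v\in\Theta:\min_iv(i)\ge1/(2L)\}.
\]
The bound on $|\widehat U|$ is clear. If $v\in\mathcal K$, use $\chi(w)/(4w)\le d$ and~\eqref{eq:poincare}. If $v(i)<1/(2L)$ for some $i$, then
\[
\frac{\chi(w)}{4w}\le\frac{3d-L\un_{\X_i}}4\le\frac L4\Big(\ts(i)-\un_{\X_i}-\frac dL\Big),
\]
and we use~\eqref{eq:centered} with $\eps=d/L$. In both cases the term containing $b_n$ is absorbed by $Kb_n$. The coefficient of $\cE(\varphi)$ is $O(\gamma_nT(s_n))$, which tends to zero by A3(i). This proves the claim.

Let $y_n=\int e^{-\gamma_{n+1}\chi(w)/2}f_n^2\,dm$. Apply Lemma~\ref{lem:onestep} with $\widehat U$ to the function $f=e^{-\gamma_n\chi(w)/4}f_{n-1}(\cdot,v)$. By~\eqref{eq:move2}, $e^{\gamma_n\chi(w)/4}\tilde f_n(\cdot,v)\le e^{4h}Sf$. Since $W_{n-1}\le1$, we have $\langle f,1\rangle\le C/A(v)$, which is bounded on the compact set $\mathcal K$. Integration against $A(v)\sigma(dv)$ gives
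\begin{equation}\label{eq:half}
\int e^{\gamma_n\chi(w)/2}\tilde f_n^2\,dm\le e^{8h}(y_{n-1}+C\gamma_n).
\end{equation}
Next, $2dw-1/2\le\chi(w)-dw$, and $|\chi(w')-\chi(w)|\le(3d+L)\gamma_nw\le dw$ for large $n$. Hence
\[
\gamma_n(2dw-1/2)-\gamma_{n+1}\chi(w')/2\le\gamma_n\chi(w)/2+C(\gamma_n-\gamma_{n+1}).
\]
Combining this with~\eqref{eq:update2} and~\eqref{eq:half}, we obtain, for $n_0$ large and $n_0<n\le N$,
\[
y_n\le e^{8h+C(\gamma_n-\gamma_{n+1})}(y_{n-1}+C\gamma_n).
\]
By~\eqref{eq:sup}, $f_{n_0}$ is bounded uniformly in $N$, since it vanishes for $v$ outside a fixed compact set. Therefore $y_n\le C(1+\Gamma_n)\le CN$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:avg}}\label{sec:avg}

We may assume $|g|\le1$. Denote by $W_n^0$ the weights $W_n$ associated with the functions $U_k$ of Lemma~\ref{lem:energy}. They decrease to a limit $W_\infty^0$, which is almost surely positive by~\eqref{eq:bad}.

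\medskip\noindent\emph{Step 1: lowering the precision.} For $k\ge2$, let $b_k'$ be given by Lemma~\ref{lem:poincare} for $s=s_k\wedge4d\log k$, with $b_k'=b_k$ when $s_k\le4d\log k$. For the other indices, $\pi(b_k')\le k^{-3d}$. For them, \eqref{eq:CS} and Lemma~\ref{lem:energy} with $N=k$ give
\[
\PE[W_\infty^0Z_k(b_k')]\le Ck^{d-1/2}k^{-3d/2}\le Ck^{-3/2}.
\]
Together with~\eqref{eq:bad}, this shows that
\begin{equation}\label{eq:bad2}
\sum_k\bg_kZ_k(b_k')<\infty\qquad\text{almost surely.}
\end{equation}

\medskip\noindent\emph{Step 2: exponential bound on short intervals.} Fix $\eps\in(0,1)$ and put $g_k=g-\eps-6b_k'/\eps$. Consider integers $\ell<\ell'\le2\ell$ with $\sum_{\ell<k\le\ell'}\bg_k\le1$. Take $N=2\ell$. Keep the functions $U_k$ of Lemma~\ref{lem:energy} for $k\le\ell$, and set
\[
U_k=\lambda\bg_kg_k\quad(\ell<k\le\ell'),\qquad\lambda=\frac{(d+3)\log\ell}{\eps\,(1\wedge\ell\bg_\ell)}.
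\]
Since $\bg$ is non-increasing, $\lambda\bg_k\le C(\gamma_k+1/k)\log k$. By~\eqref{eq:centered} and A3(ii), for $\ell$ large these $U_k$ satisfy $|U_k|\le1$ and~\eqref{eq:form} with $\kappa=0$. Lemma~\ref{lem:onestep}, \eqref{eq:move2} and~\eqref{eq:update2} then give
\[
\int f_k^2\,dm\le e^{8h+2d\gamma_k}\int f_{k-1}^2\,dm\qquad(\ell<k\le\ell').
\]
By Lemma~\ref{lem:energy}, $\int f_{\ell'}^2\,dm\le C\ell$, and so $\PE[W_{\ell'}]\le C\ell^{d-1/2}$ by~\eqref{eq:CS}. Thus $\mathbb P(W_{\ell'}>\ell^{d+2})\le C\ell^{-5/2}$, which is summable over the pairs $(\ell,\ell')$. Almost surely, for $\ell$ large and all admissible $\ell'$, we have $W_{\ell'}\le\ell^{d+2}$ and $W_\ell=W_\ell^0\ge1/\ell$. Taking logarithms,
\begin{equation}\label{eq:block}
\sum_{k=\ell+1}^{\ell'}\bg_kZ_k(g_k)\le\eps\,(1\wedge\ell\bg_\ell).
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.} Let $n$ be large and $\sum_{n<k\le n'}\bg_k\le1$. Split $(n,n']$ at the points $\ell=2^jn<n'$. For $j\ge1$ we have $\ell\bg_\ell\le2\sum_{\ell/2<k\le\ell}\bg_k$. The right-hand sides of~\eqref{eq:block} therefore add up to at most $3\eps$, and
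\[
\sum_{k=n+1}^{n'}\bg_kZ_k(g)\le5\eps+\frac6\eps\sum_{k>n}\bg_kZ_k(b_k').
\]
The last term tends to zero by~\eqref{eq:bad2}. The same bound holds for $-g$. Finally, $\theta_k(I(X_k))=w_k+O(\gamma_k)$, so that summation by parts gives
\[
\sum_{k=n+1}^{n'}\bg_kZ_k(g)=2\sum_{k=n+1}^{n'}\bg_kw_kg(X_k)+O(\bg_n).
\]
Letting $\eps\to0$ along a sequence proves~\eqref{eq:avg}.\qed

\subsection{Proof of Corollary~\ref{coro:poly}}

In case (a), $s_n$ is of order $n^{1-\alpha}$, and the assumption on $\rho$ gives $t(s)=o(s^{1/(1-\alpha)})$. Hence $T(s_n)=o(n^\alpha)$, which is (i). Also $T(4d\log n)$ is bounded by a power of $\log n$, which gives (ii).

In case (b), $t(s)=O(e^{s/\beta})$ and $s_n\sim(1+\eps_0)(c(1-1/d)+a)\log n$. For $\eps_0$ small there is thus $\delta>0$ with $t(s_n)=O(n^{1-\delta})$. Since $t$ is non-decreasing, (i) and (ii) follow.\qed

\subsection{Proof of Theorem~\ref{theo:counter}}

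In both examples, $Q(x,x\pm1)=q_x^\pm\le1/4$ with $q_1^-=0$, and the remaining mass stays at $x$. Neighboring states belong to different strata. While the chain waits at $x$, the growing penalty raises the probability of accepting the move to $x+1$. The probability of moving to $x-1$ can never exceed $q_x^-$. The adaption therefore acts as a ratchet.

\begin{lemma}\label{lem:bd}
Suppose that $\pi(x+1)\le\pi(x)/2$ and $r(x,x+1)\le1$ for all $x$, and that $(q_x^-)_{x\ge2}$ is positive and non-increasing. Then, for all $M\ge2$,
\[
\rho(n)\le\exp(-nq_M^-/16)+4\pi(\{x>M\}).
\]
\end{lemma}

\begin{proof}
Under $P$, downward proposals are always accepted. So $\cE(\varphi)=\sum_{y\ge2}\pi(y)q_y^-(\varphi(y)-\varphi(y-1))^2$. Moreover,
\[
\pi(x)^{1/2}|\varphi(x)-\varphi(1)|\le\sum_{y=2}^x2^{-(x-y)/2}\pi(y)^{1/2}|\varphi(y)-\varphi(y-1)|.
\]
Young's convolution inequality gives $\Var_\pi(\varphi)\le16\,\cE(\varphi)/q_M^-+4\pi(\{x>M\})$ for $|\varphi|\le1$. Since $P(x,x)\ge1/2$, the spectrum of $P$ is non-negative, and $\Var_\pi(P\varphi)\le\Var_\pi(\varphi)-\cE(\varphi)$. Iterating proves the bound.
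\end{proof}

\subsubsection{The case $0<\alpha<1$}

\emph{Construction.} Put $p=\alpha/(1-\alpha)$, so that $\gamma_n\sim c'\Gamma_n^{-p}$ for some $c'>0$. Let the states $1,\dots,d-2$ form the strata $3,\dots,d$, and let the states $x\ge d-1$ alternate between strata $1$ and $2$. Take
\[
\pi(x)\propto e^{-x},\qquad q_x^+=1/4,\qquad q_x^-=\min(1/4,\eps c'x^{-p})\quad(x\ge2).
\]
Define $D$ by $\eps5^{-p}e^{D-1}=2$, and set $u=1/(8D+40)$ and $\mu=2\eps u^{-p}$. Since $D$ is of order $\log(1/\eps)$, we can fix $\eps$ so small that $D\ge1$ and $8\mu\le u$. Lemma~\ref{lem:bd} with $M=\lceil n^{1-\alpha}\rceil$ gives $\rho(n)=O(\exp(-bn^{1-\alpha}))$ for some $b>0$.

When $X_k\ge d-1$, let $\Delta_k=\log\big(\theta_k(I(X_k))/\theta_k(3-I(X_k))\big)$. Suppose that $X_{k-1}=x\ge d$. Then $\Delta_k=\Delta_{k-1}+\zeta_k$ if the chain does not jump at step $k$, and $\Delta_k=-\Delta_{k-1}+\zeta_k$ if it does. It jumps down with probability at most $q_x^-$, and up with probability $\min(1/4,q_{x+1}^-e^{\Delta_{k-1}-1})$. For $k$ large, $\gamma_k/2\le\zeta_k\le2\gamma_k\le1/2$.

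\medskip\noindent\emph{Initialization.} For $n_0$ large, the event
\[
\Gamma_{n_0}\le X_{n_0}\le\Gamma_{n_0}+2,\qquad|\Delta_{n_0}|\le1
\]
has positive probability. Indeed, every finite path with steps in $\{-1,0,1\}$ has positive probability. Go straight to $x_1=\lceil\Gamma_{n_0}\rceil$. This takes $o(n_0)$ steps and changes $\log(\theta(1)/\theta(2))$ by $o(\Gamma_{n_0})$. Then, until time $n_0$, always choose the state of $\{x_1,x_1+1\}$ whose stratum has the smaller weight. This path realizes the event. We condition on it, and set
\[
\tau=\inf\{n\ge n_0:X_n\notin[u\Gamma_n,4\Gamma_n]\},\qquad t_n=\Gamma_n-\Gamma_{n_0}.
\]

\medskip\noindent\emph{Counting the jumps.} For $n_0$ large, $n_0<k\le\tau$ and $x=X_{k-1}$, we have $x\ge d$, and both $q_x^-$ and $q_{x+1}^-$ lie in $[e^{1-D}\gamma_k,\mu\gamma_k]$. Call a jump at step $k$ \emph{regular} if it is upward and $\Delta_{k-1}>1$. An irregular jump has conditional probability at most $2\mu\gamma_k$. When $\Delta_{k-1}\ge D$, a jump has conditional probability at least $\gamma_k$.

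Let $N_n$ and $N_n'$ be the numbers of jumps and of irregular jumps during $(n_0,n]$. Let $H_n=\sum_{n_0<k\le n}\gamma_k\un_{\Delta_{k-1}\ge D}$. If $\xi_k$ are indicators with conditional means $p_k$, then $\exp\sum(\xi_k-2p_k)$ and $\exp\sum(p_k/2-\xi_k)$ are supermartingales. By the maximal inequality, with probability at least $1-2/e>0$,
\begin{equation}\label{eq:counts}
N_n'\le4\mu t_n+1\quad\text{and}\quad H_n\le2N_n+2\qquad\text{for all finite }n\in[n_0,\tau].
\end{equation}
We show that $\tau=\infty$ on this event. Let $n\in[n_0,\tau]$ be finite.

If two consecutive jumps, at steps $k<k'$, are both regular, then $\sum_{k\le j<k'}\zeta_j>2$, and so $\sum_{k\le j<k'}\gamma_j>1$. Hence $N_n\le1+t_n+2N_n'\le3+2t_n$. This gives $X_n\le4\Gamma_n$.

For the lower bound, let $F(\Delta)=-|\Delta-D-1|$. In a step without jump, $F(\Delta_k)-F(\Delta_{k-1})$ equals $\zeta_k$ if $\Delta_{k-1}<D$, and is at least $-\zeta_k$ otherwise. At a jump it is at least $-(2D+3)$. Summing these increments,
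\[
D+2\ge F(\Delta_n)-F(\Delta_{n_0})\ge t_n/2-3H_n-(2D+4)N_n.
\]
With~\eqref{eq:counts}, this gives $t_n/2\le(2D+10)(N_n+1)$, that is, $N_n\ge2ut_n-1$. Therefore
\[
X_n-X_{n_0}\ge N_n-2N_n'\ge(2u-8\mu)t_n-3\ge ut_n-3,
\]
and $X_n\ge u\Gamma_n$ for $n_0$ large.

Thus $\tau=\infty$ and $X_n\to\infty$. Since $N_n-2N_n'\to\infty$, there are infinitely many pairs of consecutive regular jumps. Just before one jump of such a pair $\log(\theta(1)/\theta(2))$ exceeds $1$, and just before the other it is below $-1$. So $\theta_n\not\to\ts$.

\subsubsection{The case $\alpha=1$}

\emph{Construction.} Choose $\beta'$ with $\beta<\beta'<c(1-1/d)-1$. Then choose $z>1$ so close to $1$ that
\begin{equation}\label{eq:z}
B\,(1-z^{1-d})>(1+\beta')(z-1),\qquad\text{where }B=c\,\frac{1-z^{-1}}{1-z^{-d}}.
\end{equation}
This is possible because $B(1-z^{1-d})/(z-1)\to c(1-1/d)$ as $z\to1$. Let $L_x=\exp(Kz^x)$, and take
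\[
I(x)\equiv x\pmod d,\qquad\pi(x)\propto L_x^{-\beta'},\qquad q_x^+=\frac1{L_x},\qquad q_x^-=\frac1{x^2L_x}\quad(x\ge2).
\]
Then
\begin{equation}\label{eq:ratio}
\log r(x,x+1)=-(1+\beta')(z-1)Kz^x-2\log(x+1).
\end{equation}
For $K$ large, Lemma~\ref{lem:bd} applies. Let $M$ be the largest integer with $L_M\le n^{\beta/\beta'}$, so that $M=O(\log\log n)$. Then $\pi(\{x>M\})=O(n^{-\beta})$ and $nq_M^-\ge n^{1-\beta/\beta'}/M^2$. Hence $\rho(n)=O(n^{-\beta})$.

\medskip\noindent\emph{Admissible paths.} Call a path from $X_0$ admissible if it never moves down and spends between $L_x/x^2$ and $2xL_x$ steps at each $x\ge X_0$. The following estimates, as $x\to\infty$, are uniform over admissible paths.

The logarithm of the time at which the path leaves $x$ is $Kz^x+O(\log x)$. Since $\zeta_k\sim c/k$, the sum of the $\zeta_k$ over the stay at $x$ is $(c+o(1))K(z^x-z^{x-1})$. Let $u_x$ be the total of these sums over the stays at $x,x-d,x-2d,\dots$. Then $u_x=(B+o(1))Kz^x$. At the moment when the path leaves $x$,
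\begin{equation}\label{eq:gap}
\log\frac{\theta(I(x))}{\theta(I(x+1))}=u_x-u_{x+1-d}+O(1)=\big(B(1-z^{1-d})+o(1)\big)Kz^x.
\end{equation}
By~\eqref{eq:z} and~\eqref{eq:ratio}, there is a deterministic $x_1\ge3$ such that, for $x\ge x_1$, the proposal $x+1$ made at that moment is accepted with probability one.

Suppose that the chain has followed an admissible path until its arrival at $x\ge x_1$. It continues admissibly to $x+1$ provided that its first proposal different from $x$ is $x+1$, and is made after a number of steps in $[L_x/x^2,2xL_x]$. This has conditional probability at least $1-3/x^2-e^{-x}$. The product of these numbers is positive, and the finitely many earlier stages have positive probability. So the whole path is admissible with positive probability.

On an admissible path, $X_n\to\infty$, and~\eqref{eq:gap} excludes convergence to $\ts$. If $d\ge3$, then throughout the stay at $x$ the logarithm of $\theta(I(x-1))/\theta(I(x+1))$ equals $u_{x-1}-u_{x+1-d}+O(1)$, which tends to infinity. Hence $\min_i\theta_n(i)\to0$.\qed

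\subsection{Proof of Proposition~\ref{prop:log}}

Let $p\in(0,1)$ be a lower bound for $P_\theta(x,\X_{I(x)})$. There are $\eps>0$ and infinitely many $N$ with $\gamma_N\log N\ge\eps$. For such $N$, cut $(N/2,N]$ into blocks of length $\ell=\lfloor\log N/(2\log(1/p))\rfloor$. Given the past, each block is spent in a single stratum with probability at least $p^\ell\ge N^{-1/2}$. The number of blocks is of order $N/\log N$, so this happens for at least one of them with probability tending to one. Almost surely, it therefore happens for infinitely many such $N$.

During such a block, the logarithm of a ratio of two weights changes by at least $\ell\log(1+\gamma_N)$, which is bounded away from zero. This is incompatible with $\theta_n\to\ts$.\qed

\end{document}
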